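\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}

\begin{document}
\title{Random-Effects Likelihood Inference for Signal-to-Noise Ratios under General Isotropic Designs and Misspecified Regression}
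\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The signal-to-noise ratio (SNR) of a high-dimensional regression is the parameter behind heritability in genetics, and it is routinely estimated from a Gaussian random-effects likelihood. Hu and Li proved that this estimator is asymptotically normal when the design entries are independent, symmetric and sub-Gaussian, the coefficient vector is dense, and the noise is independent of the design. This paper removes all five restrictions. For independent observations with isotropic covariates, we assume only a variance bound for quadratic forms and uniformly integrable fourth powers. The coefficient vector may have any direction, and the noise need only be uncorrelated with the covariates, so nonlinear and binary responses are included. The limit law has an explicit variance and an explicit bias of order $n^{-1/2}$. Consistency holds at the level of second moments. Parallel results cover dependent non-Gaussian noise that is independent of the design. We also construct a bias-corrected confidence interval that is asymptotically exact for i.i.d.\ observations and valid, possibly conservatively, for independent ones.
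\end{abstract}

\section{Introduction}
When the number of covariates is comparable to the sample size, regression coefficients usually cannot be estimated consistently, but the signal-to-noise ratio (SNR) can. In genome-wide association studies this ratio determines the heritability of a trait. The standard estimator treats the coefficients and the errors as i.i.d.\ Gaussian variables and maximizes the resulting likelihood \citep{gcta}. This working model is rarely believed, so one wants to know how its maximum likelihood estimator (MLE) behaves when the model is false.

The question has been answered in increasing generality. \citet{jiang96} allowed non-Gaussian random effects, and \citet{jiang16} allowed sparse random effects. \citet{de16} treated fixed coefficients under a Gaussian design. Our starting point is \citet{huli}, who proved a central limit theorem for fixed coefficients with $\|\beta\|_\infty=o(p^{-1/4})$ and a design with independent, symmetric, sub-Gaussian entries. Their noise is independent of the design, and is either independent across observations or jointly Gaussian. They list skewed designs and standard errors under unknown dependence among the open questions. More recently, \citet{wanglin} proved consistency for designs generated by i.i.d.\ entries with eight moments. They allow a non-identity covariance under an alignment condition on $\beta$.

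Other approaches include moment estimators \citep{dicker14,hulili} and EigenPrism \citep{janson}. \citet{chen} proved asymptotic normality for a closed-form relative of the MLE without symmetry. He assumes i.i.d.\ entries, independent noise, eight moments, and either $\|\beta\|_\infty\to0$ or Gaussian kurtosis. The related central limit theorems for resolvent bilinear forms concern independent entries \citep{bmp,panzhou,fyang} or elliptical rows \citep{yinzhou}. For general dependent coordinates, concentration of quadratic forms is known to give the Mar\v{c}enko--Pastur law \citep{baizhou,yaskov} and local laws \citep{mamis}.

The contribution of this paper is a central limit theorem for the MLE under a variance bound on quadratic forms, with no model for the response. It allows skewed and dependent covariates with only four moments, sparse or dense coefficients, and errors that depend on the covariates. The consistency and normality theorems of \citet{huli} are special cases. Their limit law is false in the larger class: the variance changes, and a bias of the same order as the standard error can appear. We compute both effects and estimate them from the data.

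Section~\ref{sec:methods} describes the model, the estimator and the assumptions. Section~\ref{sec:main} states the results, and Section~\ref{sec:examples} gives examples. The main proofs are in Section~\ref{sec:proofs}, with the supporting lemmas proved in the appendix. Section~\ref{sec:discussion} discusses what remains open.

\section{Methods}\label{sec:methods}
\subsection{High-dimensional Linear Projections with Isotropic Designs}
We observe $y\in\R^n$ and a matrix $Z\in\R^{n\times p}$ with rows $z_i^\top$, where
\[
y_i=s_i+\eps_i,\qquad s_i=z_i^\top\beta,\qquad \E z_iz_i^\top=I_p,
\]
and $\beta$ is deterministic. Covariates with a known nonsingular covariance are brought to this form by whitening. Put
\[
\sigma_i^2=\E\eps_i^2,\qquad \sigma_0^2=\frac1n\sum_{i=1}^n\sigma_i^2,\qquad
\gamma_0=\frac{\|\beta\|^2}{\sigma_0^2},\qquad \tau=\frac np .
\]
All distributions and parameters may depend on $n$. Throughout, $\tau$, $\gamma_0$ and $\sigma_0^2$ stay in a compact subset of $(0,\infty)$ as $n\to\infty$. We consider two sampling schemes.
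\begin{description}
\item[Scheme I.] The pairs $(z_i,\eps_i)$ are independent across $i$, and $\E z_i\eps_i=0$.
\item[Scheme II.] The $z_i$ are independent and centered. The vector $\eps$ is independent of $Z$ and has any joint law with $n^{-1}\|\eps\|^2-\sigma_0^2\toP0$.
\end{description}
For i.i.d.\ observations $(z_i,y_i)$, Scheme I always holds with $\beta=\E z_1y_1$. In that case $\gamma_0$ is the SNR of the best linear predictor.

\subsection{The Gaussian Random-Effects MLE}
The working model is $y\mid Z\sim\cN(0,\sigma^2V_\gamma)$, where $V_\gamma=I_n+\gamma ZZ^\top/p$. With $Q=n^{-1}y^\top V_\gamma^{-1}y$, the profile log-likelihood is, up to a constant,
\[
L_n(\gamma)=-\frac n2\log Q-\frac12\log\det V_\gamma .
\]
Its positive stationary points solve
\begin{equation}\label{eq:score}
\Delta(\gamma):=\frac{y^\top V_\gamma^{-1}y}{n}-\frac{y^\top V_\gamma^{-2}y}{\tr V_\gamma^{-1}}=0 .
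\end{equation}
Let $\hat\gamma$ be the smallest positive root of \eqref{eq:score}, or $1$ if there is no smallest one. Let $\hat\sigma^2=n^{-1}y^\top V_{\hat\gamma}^{-1}y$.

\subsection{Assumptions for the Misspecification Analysis}
For $k=2$ or $4$, consider the uniform integrability condition
\begin{equation}\label{eq:UI}
\lim_{t\to\infty}\sup_n\Big\{\max_i\sup_{\|v\|=1}\E\big[|v^\top z_i|^k1_{\{|v^\top z_i|>t\}}\big]
+\frac1n\sum_{i=1}^n\E\big[|\eps_i|^k1_{\{|\eps_i|>t\}}\big]\Big\}=0 .
\end{equation}
We write $\|A\|$ and $\|A\|_F$ for the operator and Frobenius norms.
\begin{description}
\item[Condition C.] \eqref{eq:UI} holds with $k=2$, and $\max_i\sup_{\|A\|\le1}\E|z_i^\top Az_i-\tr A|=o(p)$.
\item[Condition N.] \eqref{eq:UI} holds with $k=4$, and there is a constant $K$ such that
\begin{equation}\label{eq:quad}
\Var(z_i^\top Az_i)\le K\|A\|_F^2\qquad\text{for all $n$, $i$ and $A\in\R^{p\times p}$.}
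\end{equation}
\end{description}
Condition N implies Condition C. Both are invariant under rotations of the covariates, so the choice of whitening matrix does not matter.

\section{Main Results}\label{sec:main}
We treat consistency, then the limit distribution, and then confidence intervals.

\subsection{Consistency}
\begin{theorem}\label{thm:cons}
Assume Condition C and either sampling scheme. Then $\hat\gamma-\gamma_0\toP0$ and $\hat\sigma^2-\sigma_0^2\toP0$. For each fixed $\bar\gamma>\limsup\gamma_0$, with probability tending to one, $\hat\gamma$ is the only root of \eqref{eq:score} in $(0,\bar\gamma]$ and the unique maximizer of $L_n$ on $[0,\bar\gamma]$.
\end{theorem}
In particular, every consistent sequence of roots equals $\hat\gamma$ with probability tending to one.

\subsection{Asymptotic Normality}
Let $\mu_\tau$ be the Mar\v{c}enko--Pastur law with mean $1$ and variance $\tau$, including its atom at zero when $\tau>1$. Let $h_k=\int(1+\gamma x)^{-k}\,d\mu_\tau(x)$, and define
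\begin{equation}\label{eq:constants}
\lambda=1/\gamma,\qquad D=h_2-h_1^2>0,\qquad a=1-\tau(1-h_1),\qquad c=a(a+2\lambda).
\end{equation}
As in \citet{huli}, write
\[
\cV(\gamma,\kappa,\tau)=2\gamma^2\big(D^{-1}+\kappa-\tau-1\big).
\]
The limit law involves two quadratic polynomials,
\begin{align*}
\psi(s,\eps)&=(\eps+as)\{(a+2\lambda)s-\eps\}=cs^2+2\lambda s\eps-\eps^2,\\
\varphi(s,\eps)&=(a+\lambda)(\eps+as)^2-(1-a)\psi(s,\eps).
\end{align*}
With all constants evaluated at $\gamma=\gamma_0$, set
\begin{align}
\kappa_n&=\frac1{2n\sigma_0^4}\sum_{i=1}^n\Var\psi(s_i,\eps_i)-\frac2{\gamma_0}-c^2\gamma_0^2,\label{eq:kappa}\\
B_n&=\frac{\gamma_0}{n^2\sigma_0^2}\sum_{i=1}^n\E\big[(\|z_i\|^2-p)\,\varphi(s_i,\eps_i)\big].\label{eq:bias}
\end{align}

\begin{theorem}\label{thm:clt}
Assume Scheme I and Condition N. Then $B_n=O(n^{-1/2})$, the quantity $\cV(\gamma_0,\kappa_n,\tau)$ is bounded away from zero and infinity, and
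\[
\frac{\sqrt n\,(\hat\gamma-\gamma_0-B_n)}{\sqrt{\cV(\gamma_0,\kappa_n,\tau)}}\Longrightarrow\cN(0,1).
\]
\end{theorem}

For noise that is independent of the design, the relevant parameters are
\[
\kappa_\eps=\frac1{2n\sigma_0^4}\sum_{i=1}^n\Var(\eps_i^2),\qquad
\kappa_s=\frac{c^2}{2n\sigma_0^4}\sum_{i=1}^n\big(\E s_i^4-3\|\beta\|^4\big).
\]

\begin{corollary}[Independent entries]\label{cor:indep}
Let the $z_{ij}$ and the $\eps_i$ be mutually independent and centered, with $\E z_{ij}^2=1$ and uniformly integrable fourth powers. Then
\[
\frac{\sqrt n\,(\hat\gamma-\gamma_0)}{\sqrt{\cV(\gamma_0,\kappa_\eps+\kappa_s,\tau)}}\Longrightarrow\cN(0,1),
\qquad
\kappa_s=\frac{c^2}{2n\sigma_0^4}\sum_{i,j}(\E z_{ij}^4-3)\beta_j^4 .
\]
\end{corollary}

Under Scheme II it is natural to center first at the realized SNR, $\gamma_\eps=n\|\beta\|^2/\|\eps\|^2$.

\begin{theorem}[Dependent noise]\label{thm:dep}
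Assume Scheme II, Condition N and $\|\E\eps\eps^\top\|=o(n)$. With $\Phi$ the standard normal distribution function,
\[
\sup_t\left|\P\left(\frac{\sqrt n\,(\hat\gamma-\gamma_\eps-B_n)}{\sqrt{\cV(\gamma_0,\kappa_s,\tau)}}\le t\;\middle|\;\eps\right)-\Phi(t)\right|\toP0 .
\]
If also $n^{-1/2}(\|\eps\|^2/\sigma_0^2-n)\Longrightarrow\cN(0,2\kappa_\circ)$ for a constant $\kappa_\circ\ge0$, then
\[
\frac{\sqrt n\,(\hat\gamma-\gamma_0-B_n)}{\sqrt{\cV(\gamma_0,\kappa_s+\kappa_\circ,\tau)}}\Longrightarrow\cN(0,1).
\]
\end{theorem}

\subsection{Feasible Inference}
Neither $s_i$ nor $\eps_i$ is observed. Evaluating all constants, including those in $\varphi$, at $\gamma=\hat\gamma$, define the surrogates
\begin{equation}\label{eq:surrogate}
\hat s=\frac{\hat\gamma}{D}\big(h_2V_{\hat\gamma}^{-1}y-h_1V_{\hat\gamma}^{-2}y\big),\qquad
\hat\eps=\frac{V_{\hat\gamma}^{-1}y}{h_1}-a\hat s .
\end{equation}
We will show that $(\hat s_i,\hat\eps_i)$ behaves like $(s_i,\eps_i)$ plus an independent Gaussian error. Such an error does not affect fourth cumulants. For $x,x'\in\R^n$, with bars denoting coordinate averages, let
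\[
\mathsf k(x,x')=\overline{x^2x'^2}-\overline{x^2}\;\overline{x'^2}-2\big(\overline{xx'}\big)^2,
\]
and define
\begin{gather*}
\hat B=\frac{\hat\gamma}{n^2\hat\sigma^2}\sum_{i=1}^n(\|z_i\|^2-p)\,\varphi(\hat s_i,\hat\eps_i),\qquad
\hat\kappa=1+\frac{\mathsf k\big(\hat\eps+a\hat s,\ (a+2\lambda)\hat s-\hat\eps\big)}{2\hat\sigma^4},\\
\hat\kappa_{\rm G}=\hat\kappa-\frac{\mathsf k(\hat\eps,\hat\eps)}{6\hat\sigma^4},\qquad
\hat\kappa_s=\frac{c^2\,\mathsf k(\hat s,\hat s)}{2\hat\sigma^4}.
\end{gather*}
Let $H_n=n^{-1}\sum_i(\sigma_i^2/\sigma_0^2-1)^2$. This vanishes for i.i.d.\ observations, whatever their conditional heteroscedasticity.

\begin{proposition}\label{prop:plug}
Under the assumptions of Theorem~\ref{thm:clt} or of Theorem~\ref{thm:dep}, $\sqrt n(\hat B-B_n)\toP0$ and $\hat\kappa_s-\kappa_s\toP0$. Under those of Theorem~\ref{thm:clt}, $\hat\kappa-\kappa_n-H_n/2\toP0$. If in addition each $\eps_i$ is marginally $\cN(0,\sigma_i^2)$, then $\hat\kappa_{\rm G}-\kappa_n\toP0$.
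\end{proposition}

\begin{corollary}[Confidence intervals]\label{cor:ci}
For $\alpha\in(0,1)$, let $\mathrm{CI}(\kappa)$ be the interval with endpoints
\[
\hat\gamma-\hat B\pm\Phi^{-1}(1-\alpha/2)\sqrt{\max\{\cV(\hat\gamma,\kappa,\tau),0\}/n}.
\]
\begin{enumerate}[(i)]
\item In the setting of Theorem~\ref{thm:clt}, $\liminf\P\{\gamma_0\in\mathrm{CI}(\hat\kappa)\}\ge1-\alpha$. The probability tends to $1-\alpha$ if $H_n\to0$, and in particular for i.i.d.\ observations.
\item In the same setting with $\eps_i\sim\cN(0,\sigma_i^2)$, $\P\{\gamma_0\in\mathrm{CI}(\hat\kappa_{\rm G})\}\to1-\alpha$.
\item In the setting of Theorem~\ref{thm:dep}, $\P\{\gamma_\eps\in\mathrm{CI}(\hat\kappa_s)\}\to1-\alpha$.
\end{enumerate}
\end{corollary}

\subsection{Remarks}
Theorem~\ref{thm:cons} contains Theorems 3.1 and 3.2 of \citet{huli}, and it identifies which root is consistent. Corollary~\ref{cor:indep} contains their Theorem 3.3. It shows that their variance formula holds without symmetry or sub-Gaussian tails as soon as $\|\beta\|_\infty\to0$, and it supplies the missing term otherwise. Terms proportional to $\sum_j\beta_j^4$ are familiar from eigenvector statistics \citep{panzhou,fyang}. Theorem~\ref{thm:dep} contains their Theorem 3.4, with $\kappa_\circ=\|\E\eps\eps^\top\|_F^2/(n\sigma_0^4)$.

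No estimator of $\kappa_n$ is consistent over the whole class in Theorem~\ref{thm:clt}, which explains the term $H_n/2$. Indeed, a Gaussian design with independent $\cN(0,1)$ noise has $\kappa_n=1$. Conditionally on $(|\eps_i|)_{i\le n}$, the same data follow Scheme I with $\kappa_n=0$.

The proof uses several known ideas. Replacing observations one at a time is Lindeberg's method \citep{chatterjee,korada}. Keeping a low-dimensional part of the covariates and making the rest Gaussian is known as conditional Gaussian equivalence \citep{dandi}. Our analysis of the comparison sample uses rotation invariance, as do \citet{de16}. The two-copy argument in Lemma~\ref{lem:resid} goes back to \citet{df}, and \citet{patil} proved results in the spirit of Lemma~\ref{lem:lln}. The main new step is to carry out the replacement at the scale $n^{-1/2}$ under Condition N alone. This rests on Lemma~\ref{lem:lev}, which shows that squared residuals are correlated with leverages, to leading order, only through $\|z_i\|^2$.

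\section{Examples}\label{sec:examples}
\subsection{Admissible Designs}
\begin{proposition}\label{prop:designs}
Let the $z_i$ be centered and isotropic. The design requirements of Condition N hold in each of the following cases:
\begin{enumerate}[(i)]
\item each $z_i$ consists of independent blocks of bounded size, and the $z_{ij}^4$ are uniformly integrable;
\item the $z_i$ satisfy a Poincar\'e inequality with a bounded constant;
\item the $z_i$ are log-concave.
\end{enumerate}
Those of Condition C hold if the entries are independent and the $z_{ij}^2$ are uniformly integrable.
\end{proposition}
Case (iii) relies on \citet{letwin}. If the $y_i$ are uniformly bounded, the noise part of \eqref{eq:UI} follows from the design part. Corollary~\ref{cor:ci}(i) therefore covers binary traits with an arbitrary link function.

\subsection{The New Terms in the Limit Law}
First take $\tau=3/2$ and $\gamma_0=1$. Then $h_1=2/3$, $a=1/2$, $c=5/4$ and $D^{-1}=45/4$. Let the noise be i.i.d.\ Gaussian, and let $\beta$ have one nonzero coordinate. Let the design entries be i.i.d.\ standardized $\mathrm{Binomial}(2,f)$ genotypes, so that $\E z_{11}^4=1/\{2f(1-f)\}$. Corollary~\ref{cor:indep} gives the variance
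\[
\frac{39}{2}+\frac{25}{16}\big(\E z_{11}^4-3\big).
\]
For $f=0.01$ this is about $93.7$, whereas the formula for dense coefficients gives $19.5$.

Next take $z_i\sim\cN(0,I_p)$ and $\eps_i=\sqrt2\,e_i1_{\{\|z_i\|^2>p\}}$, with independent standard normal $e_i$. Then $\sigma_0^2\to1$ and $p^{-1/2}\E[(\|z_i\|^2-p)\eps_i^2]\to2/\sqrt\pi$. The coefficient of $\eps^2$ in $\varphi$ is $1+\lambda$, and the other two terms contribute $O(n^{-1})$ to $B_n$. Hence
\[
\sqrt n\,B_n=\frac{2(1+\gamma_0)}{\sqrt{\pi\tau}}+o(1).
\]
So the bias correction can be needed even with a Gaussian design and a linear conditional mean.

\section{Proof of the Main Results}\label{sec:proofs}
We assume Scheme I until Section~\ref{sec:dep}. By the subsequence principle we may assume that $(\tau,\gamma_0,\sigma_0^2)$ converges. We treat $\lambda=1/\gamma$ as a variable, put $\lambda_0=1/\gamma_0$, and denote $\partial_\lambda$ by a dot. Constants $C$ do not depend on $n$ and are locally uniform in $\lambda$. ``UI'' means uniformly integrable as a sequence in $n$.

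\subsection{Ridge Representation and a Gaussian Comparison Sample}\label{sec:setup}
Write $h=h_1$, $m=(1-h)/h$ and $\ell=a+\lambda$. The Mar\v{c}enko--Pastur equation \citep[Lemma 3.11]{bs} reads $\lambda=h/(1-h)-\tau h$. Together with $\lambda\dot h=h_1-h_2$, it gives
\begin{equation}\label{eq:mp}
a=\lambda m,\qquad \frac1m=\lambda+\tau h,\qquad \ell=\frac\lambda h,\qquad
\lambda\dot h=h(1-h)-D,\qquad \dot a=\frac D{h^2}.
\end{equation}
Define $\cL f=\{\lambda\dot f-(1-h)f\}|_{\lambda=\lambda_0}$. By \eqref{eq:mp}, for smooth $F$,
\begin{equation}\label{eq:LF}
\cL[hF(a)]=D\{\ell F'(a)-F(a)\}.
\end{equation}
With $\rho=\eps+as$ and $1-h=(1-a)/\tau$, this yields
\begin{equation}\label{eq:Lrho}
\cL[h\rho^2]=D\,\psi(s,\eps),\qquad \cL[h(1-h)\rho^2]=-\frac D\tau\,\varphi(s,\eps).
\end{equation}

Let $R=(Z^\top Z/p+\lambda I_p)^{-1}$, and let $b=RZ^\top y/p$ be the ridge estimator. Then $V_\gamma^{-1}=I_n-ZRZ^\top/p$ and
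\begin{equation}\label{eq:ridge}
Q=\frac1n\min_v\{\|y-Zv\|^2+p\lambda\|v\|^2\},\qquad \dot b=-Rb,\qquad \|b\|^2\le\frac{\|y\|^2}{p\lambda}.
\end{equation}
We also use
\[
\hat h=\frac1n\tr V_\gamma^{-1},\qquad w=b-(1-a)\beta,\qquad \bar Q=\sigma_0^2h+\lambda(1-h)\|\beta\|^2 .
\]
By \eqref{eq:mp},
\begin{equation}\label{eq:limitscore}
\lambda\dot{\bar Q}-(1-h)\bar Q=\sigma_0^2D\,(\gamma_0/\gamma-1),\qquad\text{so that}\quad \cL\bar Q=0 .
\end{equation}

\paragraph{The comparison sample.}
Let $u=\beta/\|\beta\|$ and $P=I_p-uu^\top$. Take independent $g_i\sim\cN(0,I_p)$, independent of the data, and put
\[
\tilde z_i=uu^\top z_i+Pg_i .
\]
Replacing $z_i$ by $\tilde z_i$ leaves $s_i$, $\eps_i$, $y_i$ and the second-moment matrix of $(z_i,\eps_i)$ unchanged. For symmetric $A$,
\[
\tilde z_i^\top A\tilde z_i-\tr A=\{(u^\top z_i)^2-1\}u^\top Au+2(u^\top z_i)u^\top APg_i+\{g_i^\top PAPg_i-\tr(PAP)\}.
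\]
So Conditions C and N are preserved, uniformly, when any set of rows is replaced. The \emph{comparison sample} has all rows replaced, and a tilde marks quantities computed from it.

\paragraph{Leaving out a random row.}
Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Let $\cF$ be generated by $J$ and $(z_j,\eps_j,g_j)_{j\ne J}$, and write $\E_*=\E(\cdot\mid\cF)$. A star marks a quantity computed without row $J$, keeping the normalizations $1/n$ and $1/p$. Any subset of the other rows, determined by $(n,J)$, may have been replaced. The omitted observation $(z,\eps)$ is either $(z_J,\eps_J)$ or $(\tilde z_J,\eps_J)$, and $s=s_J$. Put
\begin{gather*}
q=\frac{z^\top R_*z}p,\qquad m_*=\frac{\tr R_*}p,\qquad \omega=\frac{\|z\|^2-p}{\sqrt p},\\
r=\eps+z^\top(\beta-b_*)=\rho-z^\top w_*,\qquad Y=r^2+\dot r^2 .
\end{gather*}
When the omitted row is added, the Sherman--Morrison formula gives
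\begin{gather}
R=R_*-\frac{R_*zz^\top R_*}{p(1+q)},\qquad Q=Q_*+\frac{r^2}{n(1+q)},\label{eq:loo1}\\
b=b_*+\frac{rR_*z}{p(1+q)},\qquad
\dot b=\dot b_*+\frac{1}{p(1+q)}\Big\{\Big(\dot r-\frac{r\dot q}{1+q}\Big)R_*z-rR_*^2z\Big\}.\label{eq:loo2}
\end{gather}
Since $|\dot q|=\|R_*z\|^2/p\le q/\lambda$, it follows that
\begin{equation}\label{eq:step}
\|b-b_*\|^2+\|\dot b-\dot b_*\|^2\le CY/p .
\end{equation}

By \eqref{eq:UI}, $\max_i\sigma_i^2=o(n)$. Hence, given $J=i_n$ for any deterministic sequence $i_n$, the remaining rows satisfy our assumptions with the same limiting parameters. A limit proved for every such sequence holds uniformly in $i$, and therefore also for the random index $J$.

\subsection{Supporting Lemmas}
The lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:ui}
Assume Condition C with $k=2$, or Condition N with $k=4$. If $v$ is $\cF$-measurable and $\|v\|^k$ is UI, then $|z^\top v|^k$ is UI. Moreover $Y^{k/2}$ is UI. Under Condition N, $|\omega|Y$ is UI.
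\end{lemma}

\begin{lemma}\label{lem:trace}
Under Condition C, $\hat h-h$, $p^{-1}\tr R-m$ and all their $\lambda$-derivatives tend to zero in probability, locally uniformly in $\lambda$. Under Condition N, $\E|\hat h-h|\le C/n$.
\end{lemma}

\begin{lemma}[The comparison sample]\label{lem:gauss}
\leavevmode
\begin{enumerate}[(a)]
\item Under Condition C, for each $\lambda>0$, the variables $\tilde Q-\bar Q$, $u^\top\tilde w$ and $u^\top\dot{\tilde w}$ are $o_P(1)$. At $\lambda_0$, the Gram matrix of $(\tilde w,\dot{\tilde w})$ converges in probability to a matrix $\Xi$ that depends only on the limit of $(\tau,\gamma_0,\sigma_0^2)$.
\item Under Condition N, $\cV(\gamma_0,\kappa_n,\tau)$ is bounded away from zero and infinity, and
\[
\frac{\gamma_0}{\sigma_0^2D}\,\frac{\sqrt n\,\cL\tilde Q}{\sqrt{\cV(\gamma_0,\kappa_n,\tau)}}\Longrightarrow\cN(0,1).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[First-order replacement]\label{lem:first}
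Assume Condition C and fix $\lambda>0$. Let $G=G_n:\R^{2p+1}\to\R$ and its first three derivatives be bounded uniformly in $n$, the derivatives as multilinear forms on Euclidean space. Then $\Theta=(b,\dot b,Q)$ satisfies $\E G(\Theta)-\E G(\tilde\Theta)\to0$.
\end{lemma}

In the next three lemmas Condition N holds and $\lambda=\lambda_0$. Let $(\zeta_1,\zeta_2)\sim\cN(0,\Xi)$ be independent of everything else. Call $f(x_0,x_1,x_2)$ \emph{admissible} if it is a trigonometric polynomial, a monomial $x_1^jx_2^k$ with $j+k\le4$, or a monomial $x_0x_1^jx_2^k$ with $j+k=2$.

\begin{lemma}[Leave-one-out residuals]\label{lem:resid}
For admissible $f$,
\[
\E_*f(\omega,r,\dot r)-\E_*f(\omega,\rho+\zeta_1,\dot as+\zeta_2)\longrightarrow0\quad\text{in }L^1 .
\]
\end{lemma}

\begin{lemma}[Residuals and leverages]\label{lem:lev}
Let $\eta=\sqrt p\,(q-m_*)-m\omega$. For $f\in\{r^2,r\dot r,\dot r^2\}$, both $\E_*(f\eta)$ and $\E_*(f\dot\eta)$ tend to zero in $L^1$.
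\end{lemma}

\begin{lemma}[Empirical residual moments]\label{lem:lln}
In the original sample, let $r^\circ=V_\gamma^{-1}y/h$ and $\omega_i=(\|z_i\|^2-p)/\sqrt p$. For each admissible monomial $f$,
\[
\frac1n\sum_{i=1}^nf(\omega_i,r_i^\circ,\dot r_i^\circ)-\E f(\omega_J,\ \eps_J+as_J+\zeta_1,\ \dot as_J+\zeta_2)\toP0 .
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:cons} under Scheme I}\label{sec:cons}
Apply Lemma~\ref{lem:first} with $G=\exp\{-(Q-\bar Q)^2\}$, and use Lemma~\ref{lem:gauss}(a). This gives $Q-\bar Q\toP0$ for each $\lambda$. By (P1) in Appendix~\ref{app:prelim}, the convergence extends to all derivatives and is locally uniform. Put
\[
\cS(\gamma)=\lambda\dot Q-(1-\hat h)Q=\hat h\,\Delta(\gamma)=\frac{2\gamma Q}{n}L_n'(\gamma).
\]
By Lemma~\ref{lem:trace} and \eqref{eq:limitscore}, the difference $\cS(\gamma)-\sigma_0^2D(\gamma_0/\gamma-1)$ and its derivative are $o_P(1)$, locally uniformly on $(0,\infty)$. The approximating function has the single zero $\gamma_0$, where its slope is $-\sigma_0^2D/\gamma_0<0$. Fix a small $\gamma_1>0$. With probability tending to one, $\cS$ has exactly one zero in $[\gamma_1,\bar\gamma]$ and changes sign there from positive to negative. This zero is $\gamma_0+o_P(1)$.

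It remains to exclude $(0,\gamma_1]$. As a function of $\gamma$, $Q$ is convex and nonincreasing. Also $(1-\hat h)/\gamma\le\tr(ZZ^\top)/(np)$. Hence, for all $\gamma\le\gamma_1$,
\[
\frac{\cS(\gamma)}\gamma\ge-\partial_\gamma Q(\gamma_1)-\frac{\|y\|^2}n\,\frac{\tr(ZZ^\top)}{np}
=-\partial_\gamma\bar Q(\gamma_1)-\sigma_0^2(1+\gamma_0)+o_P(1).
\]
The last step uses Condition C and the weak law of large numbers. Now
\[
\bar Q=\sigma_0^2\int\frac{1+\gamma_0x}{1+\gamma x}\,d\mu_\tau(x),
\]
so the deterministic part of the lower bound tends to $\sigma_0^2\gamma_0\tau>0$ as $\gamma_1\downarrow0$. For small $\gamma_1$, therefore, $\cS>0$ on $(0,\gamma_1]$ with probability tending to one. This proves the claims about $\hat\gamma$. Finally $\hat\sigma^2=Q(\hat\gamma)=\bar Q(\gamma_0)+o_P(1)=\sigma_0^2+o_P(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:clt} and Corollary~\ref{cor:indep}}
Let the starred sample consist of the replaced rows $j<J$ and the original rows $j>J$. By \eqref{eq:loo1}, adding row $J$ increases $\cL Q$ by $n^{-1}\cL[r^2/(1+q)]$. Write $U$ for $\cL[r^2/(1+q)]$ when $z=z_J$, and $\tilde U$ for the same quantity when $z=\tilde z_J$. Each is bounded by $C$ times its own $Y$, so $U^2$ and $\tilde U^2$ are UI. Define
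\[
\mu_i=\frac Dn\,\E\big[(\|z_i\|^2-p)\varphi(s_i,\eps_i)\big].
\]
By \eqref{eq:quad} and Cauchy--Schwarz, $\mu_i^2\le C(1+\E\eps_i^4)/n$. Thus $\E\mu_J^2=O(n^{-1})$, and $B_n=\gamma_0(\sigma_0^2D)^{-1}\E\mu_J=O(n^{-1/2})$.

\subsubsection{Conditional Means of the Increments}
We claim that
\begin{equation}\label{eq:mean}
\sqrt n\,\E_*(U-\mu_J-\tilde U)\longrightarrow0\quad\text{in }L^1 .
\end{equation}
For either choice of $z$, expand
\[
\frac1{1+q}=\frac1{1+m_*}-\frac{q-m_*}{(1+m_*)^2}+\frac{(q-m_*)^2}{(1+m_*)^2(1+q)} .
\]
Let $e=|q-m_*|+|\dot q-\dot m_*|$, so that $\E e^2\le C/p$ by \eqref{eq:quad}. We have $|q-m_*|/(1+q)\le C\min(1,e)$ and $|\dot q|\le Cq$. Hence the last term of the expansion and its $\lambda$-derivative are at most $Ce\min(1,e)$ in absolute value. Because $Y^2$ is UI,
\[
\sqrt p\,\E[Ye\min(1,e)]\le(p\,\E e^2)^{1/2}\{\E Y^2\min(1,e)^2\}^{1/2}\longrightarrow0 .
\]
Since $\sqrt p\,(q-m_*)=m\omega+\eta$, we obtain
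\[
\sqrt p\,\E_*\cL\Big[\frac{r^2}{1+q}\Big]
=\sqrt p\,\E_*\cL\Big[\frac{r^2}{1+m_*}\Big]-\E_*\cL\Big[\frac{r^2(m\omega+\eta)}{(1+m_*)^2}\Big]+o_{L^1}(1).
\]

The first term on the right involves the omitted row only through the second moments of $(z,\eps)$. It is therefore identical for $z_J$ and $\tilde z_J$.

In the second term, $(1+m_*)^{-2}$ and its derivative are bounded and $\cF$-measurable. So Lemma~\ref{lem:lev} removes $\eta$. Lemmas~\ref{lem:ui} and~\ref{lem:trace} then let us replace $m(1+m_*)^{-2}$ by $mh^2=h(1-h)$. Next, Lemma~\ref{lem:resid} replaces $(r,\dot r)$ by $(\rho+\zeta_1,\dot as+\zeta_2)$. Terms linear in $\zeta$ vanish because $\E\zeta=0$, and terms quadratic in $\zeta$ vanish because $\E_*\omega=0$. By \eqref{eq:Lrho}, the second term, with its sign, equals
\[
-\E_*\{\omega\,\cL[h(1-h)\rho^2]\}+o_{L^1}(1)=\frac D\tau\,\E_*\{\omega\,\varphi(s,\eps)\}+o_{L^1}(1).
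\]
For $z=z_J$ the main term is $\sqrt p\,\mu_J$. For $z=\tilde z_J$, $\omega$ is the sum of $p^{-1/2}\{(u^\top z_J)^2-1\}$ and an independent centered variable, so the main term is $O(p^{-1/2})$ in $L^1$. This proves \eqref{eq:mean}.

\subsubsection{Conditional Second Moments of the Increments}
The difference $\cL[r^2/(1+q)]-\cL[hr^2]$ is a quadratic form in $(r,\dot r)$. Its coefficients are bounded, and they are $o_P(1)$ by \eqref{eq:quad} and Lemma~\ref{lem:trace}. So the difference tends to zero in $L^2$.

The square of $\cL[hr^2]$ is a quartic form in $(r,\dot r)$ with bounded deterministic coefficients. By Lemma~\ref{lem:resid}, its conditional mean is determined up to $o_{L^1}(1)$ by $\Xi$ and the conditional law of $(s,\eps)$. These are the same for both choices of $z$. As $\mu_J\to0$ in $L^2$,
\begin{equation}\label{eq:second}
\E_*\{(U-\mu_J)^2-\tilde U^2\}\longrightarrow0\quad\text{in }L^1 .
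\end{equation}

\subsubsection{Asymptotic Distribution of $\hat\gamma$}
Let $Q^{(k)}$ be computed with the first $k$ rows replaced, and set
\[
F_k=\sqrt n\,\cL Q^{(k)}-n^{-1/2}\sum_{i>k}\mu_i .
\]
For an $\cF$-measurable variable $F_*$, we have $F_{J-1}=F_*+(U-\mu_J)/\sqrt n$ and $F_J=F_*+\tilde U/\sqrt n$. Use the bound $|e^{\ii x}-1-\ii x+x^2/2|\le x^2\min(1,|x|)$. For fixed $t$, telescoping gives
\begin{align*}
|\E e^{\ii tF_0}-\E e^{\ii tF_n}|&=n\,|\E(e^{\ii tF_{J-1}}-e^{\ii tF_J})|\\
&\le|t|\sqrt n\,\E|\E_*(U-\mu_J-\tilde U)|+\frac{t^2}2\,\E|\E_*\{(U-\mu_J)^2-\tilde U^2\}|\\
&\quad+t^2\sum_{X\in\{U-\mu_J,\,\tilde U\}}\E\big[X^2\min(1,|tX|/\sqrt n)\big].
\end{align*}
The right side tends to zero by \eqref{eq:mean}, \eqref{eq:second} and uniform integrability. Pass to a subsequence along which $\kappa_n$ converges. By Lemma~\ref{lem:gauss}(b),
\[
\frac{\sqrt n\,\{\gamma_0(\sigma_0^2D)^{-1}\cL Q-B_n\}}{\sqrt{\cV(\gamma_0,\kappa_n,\tau)}}\Longrightarrow\cN(0,1).
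\]
In particular $\cL Q=O_P(n^{-1/2})$. Lemma~\ref{lem:trace} gives $\cS(\gamma_0)=\cL Q+O_P(n^{-1})$. The mean value theorem and Section~\ref{sec:cons} then give
\[
\hat\gamma-\gamma_0=\frac{\gamma_0}{\sigma_0^2D}\,\cL Q+o_P(n^{-1/2}),
\]
which proves Theorem~\ref{thm:clt}.

In Corollary~\ref{cor:indep}, Condition N holds by Proposition~\ref{prop:designs}(i). The variables $s_i^2$, $s_i\eps_i$ and $\eps_i^2$ are uncorrelated, so \eqref{eq:kappa} gives $\kappa_n=\kappa_\eps+\kappa_s$. The formula for $\kappa_s$ is the additivity of fourth cumulants. Finally, $\|z_i\|^2-p$ is orthogonal to $s_i\eps_i$ and to $\eps_i^2$, while
\[
\E[(\|z_i\|^2-p)s_i^2]=\sum_j\beta_j^2(\E z_{ij}^4-1)=O(1).
\]
Thus $B_n=O(n^{-1})$. \qed

\subsection{Proof of Theorem~\ref{thm:dep} and of Theorem~\ref{thm:cons} under Scheme II}\label{sec:dep}
Let $k=2$ under Condition C and $k=4$ under Condition N, and fix $\delta>0$. By \eqref{eq:UI} there are $t_1,t_2,\dots$ such that
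\[
A_{n,l}(\eps)=\frac1n\sum_i|\eps_i|^k1_{\{|\eps_i|>t_l\}}
\]
has mean at most $\delta4^{-l}$ for every $n$. Choose $\delta_n\to0$ with $\P(|n^{-1}\|\eps\|^2-\sigma_0^2|>\delta_n)\to0$. Let $\mathcal E_n$ be the set of vectors satisfying $|n^{-1}\|\eps\|^2-\sigma_0^2|\le\delta_n$ and $A_{n,l}\le2^{-l}$ for all $l\ge1$. Markov's inequality gives $\liminf\P(\eps\in\mathcal E_n)\ge1-\delta$.

Any deterministic sequence of noise vectors in $\mathcal E_n$ satisfies \eqref{eq:UI}. It also satisfies Scheme I, because $\E z_i=0$. Its noise level is $n^{-1}\|\eps\|^2$ and its SNR is $\gamma_\eps$. Every limit proved under Scheme I therefore holds conditionally on $\eps$, uniformly over $\mathcal E_n$. Since $\delta$ is arbitrary, this proves Theorem~\ref{thm:cons}. It also proves the first claim of Theorem~\ref{thm:dep}, with the conditional versions $\kappa_n(\eps)$ and $B_n(\eps)$ of \eqref{eq:kappa} and \eqref{eq:bias} in place of $\kappa_s$ and $B_n$.

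Replacing $(\gamma_\eps,n^{-1}\|\eps\|^2)$ by $(\gamma_0,\sigma_0^2)$ in the coefficients changes $\kappa_n(\eps)$ and $\sqrt nB_n(\eps)$ by $o_P(1)$. Moreover
\[
\Var\{\psi(s_i,\eps_i)\mid\eps\}=c^2\Var(s_i^2)+4\lambda^2\|\beta\|^2\eps_i^2+4c\lambda\eps_i\E s_i^3 ,
\]
and $\E[(\|z_i\|^2-p)\eps_i^2\mid\eps]=0$. Hence, up to $o_P(1)$,
\[
\kappa_n(\eps)-\kappa_s=\frac1n\sum_i\theta_i\eps_i,\qquad
\sqrt n\{B_n(\eps)-B_n\}=\frac1n\sum_i\theta_i'(\eps_i-\E\eps_i).
\]
The weights are deterministic and bounded, being proportional to $\E s_i^3$ and to $\E(\omega_is_i)$. Both sums have second moment at most $C\|\E\eps\eps^\top\|/n\to0$. This proves the first claim.

For the second claim, note that $\sqrt n(\gamma_\eps-\gamma_0)=-\gamma_\eps n^{-1/2}(\|\eps\|^2/\sigma_0^2-n)$ is a function of $\eps$. It is asymptotically $\cN(0,2\gamma_0^2\kappa_\circ)$. Conditioning on $\eps$ in the characteristic function shows that the two variances add. \qed

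\subsection{Proof of Proposition~\ref{prop:plug} and Corollary~\ref{cor:ci}}
Assume Scheme I, and first evaluate \eqref{eq:surrogate} at $\gamma_0$. Using $\lambda\partial_\lambda V_\gamma^{-1}=V_\gamma^{-1}-V_\gamma^{-2}$ and \eqref{eq:mp}, we find
\[
r^\circ=\hat\eps+a\hat s,\qquad \dot r^\circ=\dot a\,\hat s .
\]
Here $\dot a$ is bounded away from zero. By Lemma~\ref{lem:lln}, the empirical moments of $(\hat s_i,\hat\eps_i)$ of order at most four agree, up to $o_P(1)$, with those of $(s_J,\eps_J)+\zeta'$. The vector $\zeta'$ is centered Gaussian and independent of the data. The same holds for second moments weighted by $\omega_i$.

Changing $\gamma_0$ to $\hat\gamma$ moves $\hat s$ and $\hat\eps$ by $O_P(|\hat\gamma-\gamma_0|\,\|y\|)=O_P(1)$ in Euclidean norm. The average fourth power of the change is thus $O_P(n^{-1})$. By H\"older's inequality, the moment statements remain true.

The population version of $\mathsf k$ is unchanged by adding an independent centered Gaussian pair, as one checks by expansion. Also $\E\omega_J=0$, so $\zeta'$ does not change $\E[\omega_J\varphi]$. This proves the claims for $\hat B$ and $\hat\kappa_s$. They extend to Scheme II by Section~\ref{sec:dep}.

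For a centered Gaussian pair with the second moments of $(s_J,\eps_J)$, the variance of $\psi$ is $2\sigma_0^4(1+2/\gamma_0+c^2\gamma_0^2)$. By Isserlis' formula, the numerator in $\hat\kappa$ therefore equals
\[
\Var\psi(s_J,\eps_J)-2\sigma_0^4(1+2/\gamma_0+c^2\gamma_0^2)+o_P(1).
\]
Since $\E\psi(s_i,\eps_i)=c\|\beta\|^2-\sigma_i^2$, we have $\Var\psi(s_J,\eps_J)=n^{-1}\sum_i\Var\psi(s_i,\eps_i)+\sigma_0^4H_n$. This gives the claim for $\hat\kappa$. For Gaussian marginals, $\E\eps_J^4-3\sigma_0^4=3\sigma_0^4H_n$, which gives the claim for $\hat\kappa_{\rm G}$.

Corollary~\ref{cor:ci} follows by Slutsky's theorem, since $\cV$ is continuous and increasing in $\kappa$. \qed

\section{Discussion}\label{sec:discussion}
The random-effects MLE estimates the SNR of the best linear predictor for a large class of isotropic designs. To first order, its distribution depends on the law of the data only through low moments of the signal, the noise and the squared row norm. For i.i.d.\ observations, the relevant combinations can be estimated from $V_{\hat\gamma}^{-1}y$, $V_{\hat\gamma}^{-2}y$ and the row norms.

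Some limitations remain. The covariance of the covariates must be known, $n/p$ must stay away from zero and infinity, and $\gamma_0=0$ is excluded. Under unknown noise dependence, our feasible interval covers $\gamma_\eps$; an interval for $\gamma_0$ also requires $\kappa_\circ$. The results are asymptotic, and we have not examined the finite-sample accuracy of the cumulant estimators by simulation.

\appendix
\section{Preliminaries}\label{app:prelim}
We use three elementary facts.

\medskip\noindent\textbf{(P1)} Let $f_n$ be smooth random functions on $(0,\infty)$ with $f_n(\lambda)\toP0$ for each $\lambda$. Suppose each derivative is $O_P(1)$ locally uniformly. Then $f_n$ and all its derivatives are $o_P(1)$ locally uniformly.

This follows from difference quotients and a finite grid. The derivative bounds hold for $Q$, $u^\top b$, $\hat h$ and $p^{-1}\tr R$, because $\|V_\gamma^{-1}\|\le1$, $\|R\|\le1/\lambda$ and $\|y\|^2=O_P(n)$.

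\medskip\noindent\textbf{(P2)} Let $X_n$ be tight in $\R^d$, let $f$ be continuous, and let $|f(X_n)|^k$ be UI. Then $f(X_n)$ can be approximated in $L^k$, uniformly in $n$, by a trigonometric polynomial in $X_n$. One polynomial can serve for two such sequences.

To see this, first cut $f$ off to a compactly supported continuous function. Extend that function periodically from a cube that contains $X_n$ with probability close enough to one. Then apply the Weierstrass theorem.

\medskip\noindent\textbf{(P3)} If $z$ is isotropic and satisfies \eqref{eq:quad}, then for any complex random variable $\xi$,
\[
\|\E[\xi(zz^\top-I_p)]\|_F^2\le K\,\E|\xi|^2 .
\]
For real $\xi$, let $A=\E[\xi(zz^\top-I_p)]$. Then $\|A\|_F^2=\E[\xi(z^\top Az-\tr A)]$, and Cauchy--Schwarz applies. For complex $\xi$, add the bounds for the real and imaginary parts.

\begin{proof}[Proof of Proposition~\ref{prop:designs}]
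We may take $A$ symmetric. In case (i), sum over the blocks $B$:
\[
z^\top Az-\tr A=\sum_B(z_B^\top A_{BB}z_B-\tr A_{BB})+2\sum_{B<B'}z_B^\top A_{BB'}z_{B'} .
\]
The summands are orthogonal, which gives \eqref{eq:quad}. Truncate and recenter the entries to write $z=z'+z''$, with bounded entries in $z'$ and $\max_j\|z_j''\|_{L^4}\le\delta$. For unit $v$, $v^\top z'$ has bounded moments of all orders by Hoeffding's inequality, and $\|v^\top z''\|_{L^4}\le C\delta$. This gives the design part of \eqref{eq:UI}.

In case (ii), apply the Poincar\'e inequality to $z^\top Az$ to obtain \eqref{eq:quad}. Applying it next to $(v^\top z)^3$ bounds the sixth moments.

In case (iii), \citet{letwin} proved that every isotropic log-concave vector satisfies \eqref{eq:quad} with a universal $K$. One-dimensional marginals are log-concave and so have bounded sixth moments.

For Condition C, use the same truncation in $L^2$. Then $\|v^\top z''\|_{L^2}\le\delta$. For $\|A\|\le1$, we have $\E|z^\top Az-z'^\top Az'|\le C\delta p$ and $\Var(z'^\top Az')\le C_\delta p$. Let $n\to\infty$ and then $\delta\to0$.
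\end{proof}

\section{Proofs of the Lemmas in Section~\ref{sec:proofs}}\label{app:lemmas}
\subsection{Proof of Lemma~\ref{lem:ui}}
With $\bar v=v/\|v\|$,
\[
|z^\top v|^k1_{\{|z^\top v|>t^2\}}\le\|v\|^k|z^\top\bar v|^k\big(1_{\{|z^\top\bar v|>t\}}+1_{\{\|v\|>t\}}\big).
\]
Taking $\E_*$ and using \eqref{eq:UI} proves the first claim.

By \eqref{eq:ridge} and Jensen's inequality, $\|b_*\|^k+\|\dot b_*\|^k\le Cn^{-1}\sum_i|y_i|^k$. This average is a conditional expectation of $|y_J|^k$, which is UI, so the average is UI too. Since $r=\eps+z^\top(\beta-b_*)$ and $\dot r=-z^\top\dot b_*$, it follows that $Y^{k/2}$ is UI.

Under Condition N, $\E[|\omega|Y1_A]\le\{K\,\E(Y^21_A)\}^{1/2}$ for every event $A$. This proves the last claim. \qed

\subsection{Proof of Lemma~\ref{lem:trace}}
Let $R_i$ be the resolvent without row $i$. Put $q_i=z_i^\top R_iz_i/p$ and $m_i=\tr R_i/p$. By \eqref{eq:loo1}, $\tr R-\tr R_i=\dot q_i/(1+q_i)$. This quantity is bounded, and it differs from $\dot m_i/(1+m_i)$ by at most $C(|q_i-m_i|+|\dot q_i-\dot m_i|)$. By the Efron--Stein inequality, $\Var(\tr R)$ is $O(n)$ under Condition C and $O(1)$ under Condition N.

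Let $\bar m=\E\tr R/p$. Then $\max_i\E|q_i-\bar m|\to0$. Under Condition N we also have $|\E q_i-\bar m|+\E(q_i-\bar m)^2\le C/n$. Since $(V_\gamma^{-1})_{ii}=1/(1+q_i)$, Taylor's formula gives
\[
\E\hat h=(1+\bar m)^{-1}+\delta_n,
\]
where $\delta_n$ is $o(1)$ under Condition C and $O(n^{-1})$ under Condition N.

The matrices $ZZ^\top$ and $Z^\top Z$ have the same nonzero eigenvalues, so $\tau(1-\hat h)=1-\lambda\tr R/p$. Taking expectations gives
\[
\lambda\bar m+\frac{\tau\bar m}{1+\bar m}=1+\tau\delta_n .
\]
As a function of $\bar m\ge0$, the left side has slope at least $\lambda$ and equals $1$ at $m$. Hence $|\bar m-m|\le C|\delta_n|$. The variance bounds and (P1) complete the proof. \qed

\subsection{Proof of Lemma~\ref{lem:gauss}}
We drop the tildes. Let $X$ be the $n\times2$ matrix with rows $(s_i,\eps_i)$, and put
\[
S=X^\top X/n,\qquad S_0=\E S=\operatorname{diag}(\|\beta\|^2,\sigma_0^2),\qquad \ba=(a,1)^\top .
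\]
In an orthonormal basis of $u^\perp$, the design is an $n\times(p-1)$ standard Gaussian matrix $W$, independent of $X$. Let
\[
\Lambda=n^{-1}X^\top\{I_n+WW^\top/(\lambda p)\}^{-1}X .
\]
In \eqref{eq:ridge}, write $v=(1-t)\beta+v^\perp$ and minimize over $v^\perp$ first. This gives
\[
Q=\min_t\big\{(t,1)\Lambda(t,1)^\top+\lambda\tau^{-1}\|\beta\|^2(1-t)^2\big\}.
\]
When $\Lambda=hS_0$, the minimizer is $a$ and the minimum is $\bar Q$, by \eqref{eq:mp}. In general put $E=\Lambda-hS_0$ and $\varkappa=\Lambda_{11}+\lambda\|\beta\|^2/\tau$, which is bounded away from zero. Completing the square gives
\begin{equation}\label{eq:Qexp}
Q=\bar Q+\ba^\top E\ba-\frac{(E\ba)_1^2}{\varkappa},\qquad u^\top w=\|\beta\|\frac{(E\ba)_1}{\varkappa}.
\end{equation}

Let $x_1,\dots,x_n$ be the eigenvalues of $WW^\top/p$. Put $d_j=\lambda/(\lambda+x_j)$ and $\bar d=n^{-1}\sum_jd_j$. The eigenvector matrix $O$ may be taken Haar distributed and independent of $(x_j)$ and $X$. Given $X$, the matrix $O^\top X$ is uniform among the $n\times2$ matrices with Gram matrix $nS$. The same is true of $\Gamma T$, where $\Gamma$ is an independent matrix with i.i.d.\ rows $\xi_j\sim\cN(0,S_0)$ and $T=(\Gamma^\top\Gamma/n)^{-1/2}S^{1/2}$. Hence, in distribution and jointly in $\lambda$,
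\begin{equation}\label{eq:Lambda}
\Lambda=\bar dS+T^\top NT,\qquad N=\frac1n\sum_j(d_j-\bar d)(\xi_j\xi_j^\top-S_0).
\end{equation}
Conditioning on the eigenvalues shows that $N$ and $\dot N$ are $O_P(n^{-1/2})$. The weak law gives $S-S_0\toP0$ and $T\toP I_2$. Rank-one interlacing gives $|\bar d-\hat h|\le1/n$.

\paragraph{Part (a).}
By Lemma~\ref{lem:trace} and \eqref{eq:Lambda}, $E\toP0$. So $Q-\bar Q$ and $u^\top w$ are $o_P(1)$, and by (P1) so are their derivatives. From \eqref{eq:ridge},
\[
\tau\,\partial_\lambda Q=\|b\|^2,\qquad \tau\,\partial_\lambda^2Q=2b^\top\dot b,\qquad \tau\,\partial_\lambda^3Q=6\|\dot b\|^2 .
\]
Thus the Gram matrix of $(\beta,b,\dot b)$ has a deterministic limit determined by the limiting parameters. The same follows for $(w,\dot w)$.

\paragraph{Part (b).}
Now $\E|\bar d-h|\le C/n$ locally uniformly in $\lambda$, and the third derivatives of $\bar d$ and $h$ are bounded. A central difference with step $n^{-1/3}$ gives $\partial_\lambda(\bar d-h)=O_P(n^{-2/3})$. Also $S-S_0=O_P(n^{-1/2})$. Hence $E=h(S-S_0)+N+o_P(n^{-1/2})$, and the same holds for the derivatives of both sides. By \eqref{eq:Qexp}, \eqref{eq:Lrho} and $\cL\bar Q=0$,
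\begin{align*}
\sqrt n\,\cL Q={}&\frac D{\sqrt n}\sum_i\{\psi(s_i,\eps_i)-\E\psi(s_i,\eps_i)\}\\
&+\frac1{\sqrt n}\sum_j\cL\big[(d_j-\bar d)\{(\ba^\top\xi_j)^2-\ba^\top S_0\ba\}\big]+o_P(1).
\end{align*}
The two sums are independent. The first satisfies Lindeberg's condition by \eqref{eq:UI}, where a zero limiting variance is allowed. Given the eigenvalues, the second has independent centered summands with bounded fourth moments. By the Mar\v{c}enko--Pastur theorem, its conditional variance is $v_0+o_P(1)$, where
\[
v_0=\int\Var\Big\{\cL\big[(d-h)(\ba^\top\xi_1)^2\big]\Big\}\,d\mu_\tau(x),\qquad d=\frac\lambda{\lambda+x}.
\]
In this quadratic form, the square of the second coordinate of $\xi_1$ has coefficient $hd-d^2+D$. That coefficient vanishes for at most two values of $x$, so $v_0>0$. By continuity, $v_0$ is bounded away from zero.

It remains to compute $v_0$. Use primes for quantities at a second value $\lambda'$. Partial fractions and the Mar\v{c}enko--Pastur equation give
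\begin{equation}\label{eq:kernel}
\int d\,d'\,d\mu_\tau=\frac{\lambda h'-\lambda'h}{\lambda-\lambda'}=\frac{hh'}{1-(1-a)(1-a')/\tau}.
\end{equation}
The covariance of $(\ba^\top\xi_1)^2$ and $(\ba'^\top\xi_1)^2$ is $2\sigma_0^4F_0$, where $F_0=(1+\gamma_0aa')^2$. Put $F=F_0/\{1-(1-a)(1-a')/\tau\}$. Applying \eqref{eq:LF} in each variable, with $\ell$ fixed at its value at $\lambda_0$, gives
\[
v_0=2\sigma_0^4D^2\,(\ell\partial_a-1)(\ell\partial_{a'}-1)(F-F_0)\big|_{a'=a}.
\]
Direct expansion shows that the operator sends $F_0$ to $1+2/\gamma_0+c^2\gamma_0^2$.

For $F$, put $\theta=(1-a)^2/\tau$ and $\Pi=1+\gamma_0a^2$. At $\lambda_0$, \eqref{eq:mp} and \eqref{eq:kernel} give
\[
\tau=\frac{(1-a)\ell}a,\qquad 1-\theta=h\Pi,\qquad \tau+\gamma_0\ell^2=\frac{\ell\Pi}a,\qquad \frac1D=\frac\Pi{h\theta}.
\]
On the diagonal $a'=a$,
\[
F=\frac\Pi h,\qquad \ell\,\partial_a\log F-1=\frac{a-1}\Pi,\qquad
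\partial_a\partial_{a'}\log F=\frac{2\gamma_0+\gamma_0^2\ell^2/\tau}{\Pi^2}.
\]
So the operator sends $F$ to
\[
\frac{\tau\theta+2\gamma_0\ell^2+\gamma_0^2\ell^4/\tau}{h\Pi}
=\frac{(\tau+\gamma_0\ell^2)^2/\tau-\tau(1-\theta)}{h\Pi}=\frac\Pi{h\theta}-\tau=\frac1D-\tau .
\]
Therefore $v_0=2\sigma_0^4D^2(D^{-1}-\tau-1-2/\gamma_0-c^2\gamma_0^2)$. The total variance is
\[
\frac{D^2}n\sum_i\Var\psi(s_i,\eps_i)+v_0=\frac{\sigma_0^4D^2}{\gamma_0^2}\,\cV(\gamma_0,\kappa_n,\tau).
\]
It is at least $v_0$, and it is bounded above by \eqref{eq:UI}. \qed

\subsection{Proof of Lemma~\ref{lem:first}}
Let the starred sample have the rows $j<J$ replaced. Let $\delta(z)$ be the increment of $\Theta$ when the row $(z,\eps)$ is added. By telescoping,
\[
\E G(\Theta)-\E G(\tilde\Theta)=n\,\E\{G(\Theta_*+\delta(z_J))-G(\Theta_*+\delta(\tilde z_J))\}.
\]
Let $\delta_0$ be $\delta$ with its last coordinate set to zero. By \eqref{eq:loo1} and \eqref{eq:step}, $\|\delta_0\|^2+\|\delta-\delta_0\|\le CY/n$. Consider the cases $Y\le n$ and $Y>n$ separately. Taylor's formula gives
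\[
n\big|G(\Theta_*+\delta)-G(\Theta_*)-\nabla G(\Theta_*)^\top\delta-\tfrac12\delta_0^\top\nabla^2G(\Theta_*)\delta_0\big|\le CY\min(1,\sqrt{Y/n}).
\]
The right side has mean $o(1)$, since $Y$ is UI.

By \eqref{eq:loo1} and \eqref{eq:loo2}, $n$ times the gradient and Hessian terms is a sum of a fixed number of products $L_1L_2\,\phi$, with bounded deterministic coefficients. Each $L_j$ is $r$, $\dot r$ or $z^\top v$, where $v$ is $\cF$-measurable with bounded norm. Thus $L_j$ is linear in $(z,\eps)$, and $L_j^2$ is UI. The factor $\phi$ has one of the forms
\[
\frac1{1+q}\Big(\frac{\dot q}{1+q}\Big)^j,\qquad
\frac{z^\top R_*^kHR_*^lz}{p(1+q)^2}\Big(\frac{\dot q}{1+q}\Big)^j,
\]
where $j\in\{0,1,2\}$, $k,l\in\{1,2\}$, and $H$ is a block of $\nabla^2G(\Theta_*)$. It is bounded, because $|\dot q|$ and $|z^\top R_*^kHR_*^lz|/p$ are at most $Cq$.

Let $\phi_*$ be obtained from $\phi$ by replacing every quadratic form $z^\top Az$ by $\tr A$. It is bounded and $\cF$-measurable, and $\phi-\phi_*\toP0$ by Condition C. Hence
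\[
\E(L_1L_2\phi)=\E\{\phi_*\E_*(L_1L_2)\}+o(1).
\]
The main term is the same for $z_J$ and $\tilde z_J$, since their second moments, jointly with $\eps_J$, agree. \qed

\subsection{Proof of Lemma~\ref{lem:resid}}
Both $f(\omega,r,\dot r)$ and $f(\omega,\rho+\zeta_1,\dot as+\zeta_2)$ are UI, by Lemma~\ref{lem:ui} and its proof. By (P2) it is enough to take $f=\exp\{\ii(t_0x_0+t_1x_1+t_2x_2)\}$. Then
\begin{equation}\label{eq:chi}
f(\omega,r,\dot r)=\chi\,e^{\ii z^\top v},\qquad v=-t_1w_*-t_2\dot w_*,
\end{equation}
where $\chi=f(\omega,\rho,\dot as)$ is a function of $(z,\eps)$ of modulus one. Put $\varsigma^2=(t_1,t_2)\Xi(t_1,t_2)^\top$, and condition on $J=i_n$. We must show that $\E G(v)\to0$, where
\[
G(x)=\big|\E[\chi(e^{\ii z^\top x}-e^{-\varsigma^2/2})]\big|^2,\qquad x\in\R^p .
\]

Since $\E|z^\top x|^3\le C\|x\|^3$, the function $G$ and its first three derivatives are uniformly bounded. The vector $v$ is an affine function of $(b_*,\dot b_*)$. By Lemma~\ref{lem:first}, we may therefore assume that all $n-1$ remaining rows have been replaced.

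In that case $u^\top v\toP0$ and $\|v\|\toP\varsigma$, by Lemma~\ref{lem:gauss}(a). The law of $Pv$ is invariant under rotations of $u^\perp$. So $v$ can be coupled with $g\sim\cN(0,I_p)$ in such a way that $\|v-\varsigma g/\sqrt p\|\toP0$. As $G$ is bounded and Lipschitz, it suffices to consider $G(\varsigma g/\sqrt p)$.

Write the squared modulus using an independent copy $(z',\chi')$ of $(z,\chi)$, and integrate over $g$. This gives
\[
\E G(\varsigma g/\sqrt p)\le\E\Big|e^{-\frac{\varsigma^2\|z-z'\|^2}{2p}}
-e^{-\frac{\varsigma^2}2}\Big(e^{-\frac{\varsigma^2\|z\|^2}{2p}}+e^{-\frac{\varsigma^2\|z'\|^2}{2p}}\Big)+e^{-\varsigma^2}\Big|.
\]
We have $\|z\|^2/p\toP1$ and $\E(z^\top z'/p)^2=1/p$. The right side tends to zero by bounded convergence. \qed

\subsection{Proof of Lemma~\ref{lem:lev}}
Write $\eta_\nu$ for the value at $\lambda=\nu$ of
\[
\eta=p^{-1/2}\{z^\top(R_*-mI_p)z-\tr(R_*-mI_p)\}.
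\]
The matrix $R_*-mI_p$ and its second $\lambda$-derivative are bounded in operator norm. So \eqref{eq:quad} gives, for $0<t<1$,
\[
\|\eta_\nu\|_{L^2}\le C,\qquad \|\dot\eta_{\lambda_0}-(\eta_{\lambda_0+t}-\eta_{\lambda_0})/t\|_{L^2}\le Ct .
\]
Since $f^2$ is UI, (P2) with $k=2$ applies. It is therefore enough to show, for each fixed $\nu>0$, that $\E_*[\chi e^{\ii z^\top v}\eta_\nu]\to0$ in $L^1$. Here $\chi$ and $v$ are as in \eqref{eq:chi} and remain evaluated at $\lambda_0$.

Condition on $J=i_n$ and drop the stars. Evaluate $R$, $m$ and $h$ at $\nu$. We may use the aspect ratio $(n-1)/p$ in $m$ and $h$, since this changes $\eta_\nu$ by $O(n^{-1})$ in $L^2$. Define the deterministic matrix function
\[
M(x)=\E[\chi e^{\ii z^\top x}(zz^\top-I_p)],\qquad x\in\R^p .
\]
Our goal becomes
\begin{equation}\label{eq:goal}
\E|\tr\{M(v)(R-mI_p)\}|=o(\sqrt p).
\end{equation}
By (P3) and $\E(z^\top\delta)^4\le C\|\delta\|^4$, uniformly in $x$ and in the coordinate $k$,
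\begin{equation}\label{eq:M}
\begin{gathered}
\|M(x)\|_F+\|\partial_kM(x)\|_F\le C,\qquad \|M(x+\delta)-M(x)\|_F\le C\|\delta\|,\\
\Big\|M(x+\delta)-M(x)-\sum_k\delta_k\,\partial_kM(x)\Big\|_F\le C\|\delta\|^2 .
\end{gathered}
\end{equation}

Let $z_j$ run over the $n-1$ remaining rows. Let $R_j$ and $v_j$ be computed with row $j$ also removed. Put $q_j=z_j^\top R_jz_j/p$, $M=M(v)$ and $M_j=M(v_j)$. Apply \eqref{eq:step} and Lemma~\ref{lem:ui} within this sample. They give $\|v-v_j\|^2\le CY_j/p$, where the average of $\E Y_j^2$ over $j$ is bounded.

Since $1/m=\nu+\tau h$, we have $R-mI_p=(m/p)\sum_jR(hI_p-z_jz_j^\top)$. Also $Rz_j=R_jz_j/(1+q_j)$. Therefore
\[
\tr\{M(R-mI_p)\}=\frac mp\sum_j(T_{1j}+T_{2j}-T_{3j}),
\]
where
\[
T_{1j}=h\tr(MR-M_jR_j),\qquad
T_{2j}=h\tr(M_jR_j)-\frac{z_j^\top M_jR_jz_j}{1+q_j},\qquad
T_{3j}=\frac{z_j^\top(M-M_j)R_jz_j}{1+q_j}.
\]
Now draw $j$ uniformly at random. It suffices to show that each of the three terms is $o(\sqrt p)$ in $L^1$.

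For the first term, $\|R\|_F\le C\sqrt p$ and $\|R-R_j\|_F\le C$. So $|T_{1j}|\le C(1+Y_j^{1/2})$.

For the second, $M_jR_j$ does not depend on row $j$ and has bounded Frobenius norm. By \eqref{eq:quad} and Lemma~\ref{lem:trace},
\[
\E|T_{2j}|\le C+C\sqrt p\,\E|q_j-m|=o(\sqrt p).
\]

For the third, $\|R_jz_j\|^2\le Cpq_j$ gives $|T_{3j}|\le CY_j^{1/2}\|z_j\|$. Thus $T_{3j}/\sqrt p$ is bounded in $L^2$, and it is enough to show that $T_{3j}=O_P(1)$. Define $\upsilon\in\mathbb C^p$ by $\upsilon_k=z_j^\top\partial_kM(v_j)R_jz_j$. By \eqref{eq:M},
\begin{equation}\label{eq:T3}
|T_{3j}|\le\|v-v_j\|\,\|\upsilon\|+C\|v-v_j\|^2\|z_j\|^2 .
\end{equation}
Given $j$ and the other rows, each $\upsilon_k$ has bounded variance, by \eqref{eq:quad} and \eqref{eq:M}. The conditional mean of $\upsilon$ is the gradient at $v_j$ of $x\mapsto\tr\{M(x)R_j\}$. That function is Lipschitz with constant $C\|R_j\|_F\le C\sqrt p$. Hence $\E\|\upsilon\|^2\le Cp$. Since $\|v-v_j\|=O_P(p^{-1/2})$, both terms in \eqref{eq:T3} are $O_P(1)$. This proves \eqref{eq:goal}. \qed

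\subsection{Proof of Lemma~\ref{lem:lln}}
Let $r_i$ and $q_i$ be the values of $r$ and $q$ for $J=i$, with no row replaced. By \eqref{eq:loo2},
\[
r_i^\circ=\frac{y_i-z_i^\top b}h=\frac{1+m}{1+q_i}\,r_i .
\]
At $i=J$, the multiplier and its derivative are bounded and tend in probability to $1$ and $0$. By Lemma~\ref{lem:ui}, we may replace $(r_i^\circ,\dot r_i^\circ)$ by $(r_i,\dot r_i)$. By (P2), we may then take $f$ to be a real trigonometric polynomial, which is bounded and Lipschitz.

Let $\E_i$ integrate over row $i$, and put $X_i=(1-\E_i)f(\omega_i,r_i,\dot r_i)$. For $j\ne i$, define $X_{ij}$ in the same way with row $j$ deleted. Then $\E(X_{ij}X_j)=0$, since $X_{ij}$ does not depend on row $j$ and $\E_jX_j=0$. By the isotropy of $z_i$ and \eqref{eq:step},
\[
\E|X_i-X_{ij}|\le Cp^{-1/2}(1+\sigma_j^2)^{1/2}.
\]
The $X_i$ are bounded, so $\E(n^{-1}\sum_iX_i)^2=O(n^{-1/2})$. Finally, by Lemma~\ref{lem:resid}, $n^{-1}\sum_i\E_if(\omega_i,r_i,\dot r_i)$ is within $o_{L^1}(1)$ of the stated expectation. \qed

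\end{document}
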